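# NORMALIZED LEAST-SQUARES ESTIMATION IN TIME-VARYING ARCH MODELS WITHOUT STABILITY CONDITIONS

Claude

*Autonomous unpublished manuscript*

The limit theory for time-varying ARCH($p$) processes has required the lag coefficients to sum to less than one, and the quasi-likelihood variance has been attained only when all of them are positive. We remove both restrictions. A closed-form kernel normalized-least-squares estimator of the lag coefficients is shown to be asymptotically normal, at the usual rate, whether the process is locally stable, critical or explosive, or is returning from an earlier explosion. Coefficients may vanish, and the innovations need only a fourth moment.

A two-stage version attains the quasi-likelihood variance. Under mild further conditions it does so also when some coefficients are zero, even if the information matrix is infinite. The rate cannot be improved, and the intercept cannot be estimated consistently at an explosive point.

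**1. Introduction.** Dahlhaus and Subba Rao (2006) modeled log-returns whose volatility dynamics drift over time by the time-varying ARCH($p$) [tvARCH($p$)] process

$$X_{t,N}=\sigma_{t,N}Z_t,\qquad \sigma_{t,N}^2=a_0\Big(\frac tN\Big)+\sum_{j=1}^p a_j\Big(\frac tN\Big)X_{t-j,N}^2,\qquad 1\le t\le N,\tag{1}$$

where the $Z_t$ are i.i.d. with $\mathbb EZ_t^2=1$. Fryzlewicz, Sapatinas and Subba Rao (2008), referred to below as FSS, introduced the kernel normalized-least-squares (kernel-NLS) estimator, building on Bose and Mukherjee (2003) and Horváth and Liese (2004). Their Proposition 4 proves its asymptotic normality when $\sup_u\sum_{j\ge1}a_j(u)<1$ and $Z_t$ has more than four moments. Its variance is in general larger than that of the kernel quasi-maximum likelihood (kernel-QML) estimator. Their Remark 1 closes this gap when every coefficient is positive.

Later work has kept a stability condition. Truquet (2017), Dahlhaus, Richter and Wu (2019), Bardet, Doukhan and Wintenberger (2022) and Karmakar, Richter and Wu (2022) impose contraction conditions which give (1) at least a finite variance, and Kristensen and Lee (2019) assume local stationarity. The efficient estimator of Truquet (2017) also needs positive coefficients.

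More is known for constant parameters. Jensen and Rahbek (2004) found that the QML estimator of the ARCH(1) coefficient stays asymptotically normal in the explosive case. Chan and Ng (2009) treat the QML estimator in nonstationary GARCH($p,q$) models, and Aknouche (2012) studies weighted least squares in stable and unstable ARCH models. For first-order models, Francq and Zakoïan (2012, 2013) developed inference that is valid with or without stationarity, and observed that the intercept is lost in the explosive case. The second paper asks whether such results extend to higher orders. Zero coefficients in stationary models are considered by Francq and Zakoïan (2007) and Bose and Mukherjee (2009).

In Section 2, we replace local stationarity by a law of large numbers for the *direction* of the regressor vector. It holds even when the process has no stationary approximation.

In Section 3, we prove that the kernel-NLS estimator of the lag coefficients is asymptotically normal whatever their size, and that a single formula estimates its variance in every regime (Proposition 2). We then give a two-stage scheme with the kernel-QML variance (Proposition 3). To our knowledge, the critical case with $p\ge2$ and the efficiency statement with zero coefficients and no moments of $X_{t,N}$ are new even for constant parameters.

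In Section 4, we show that the rate is optimal and that the intercept has to be left out at explosive points. Proofs are in the Appendix.

**2. The tvARCH($p$) process: regimes and limit laws.**

2.1. *Notation and assumptions.* Fix $p\ge1$ and $u_0\in(0,1)$. The initial values in (1) are independent of $\{Z_t\}_{t\ge1}$ but otherwise arbitrary, and may depend on $N$. The bandwidth satisfies $b\to0$ and $n:=bN\to\infty$, with $n$ an integer. Let $t_N=\lfloor u_0N-n/2\rfloor$, and index the estimation window by $k=1,\dots,n$:

$$Y_k=X^2_{t_N+k,N},\quad \xi_k=Z^2_{t_N+k},\quad y_k=(Y_k,\dots,Y_{k-p+1})^T,\quad x_k=(1,y_{k-1}^T)^T,\quad U_k=x_k/|x_k|.$$

Here $|\cdot|$ is the sum of the absolute values of the entries of a vector or matrix. Let $\mathcal F_k$ be generated by the initial values and $\{Z_t:t\le t_N+k\}$. Write $a=(a_0,\dots,a_p)^T$ for the parameter vector at $u_0$, and $\alpha_k$ for its value at $(t_N+k)/N$, so that $Y_k=\xi_k\alpha_k^Tx_k$. The last $p$ coordinates of $a$ and $\alpha_k$, the *lag coefficients*, are denoted by $\theta$ and $\theta_k$. The $e_j$ are coordinate vectors, and $K$ is a generic positive constant.

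Let $A_k$ be the $p\times p$ matrix with first row $\xi_k\theta^T$, ones on the subdiagonal and zeros elsewhere. Put $\Pi_{i,k}=A_k\cdots A_{i+1}$ and $\Pi_m=\Pi_{0,m}$. The Lyapunov exponent at $u_0$ is

$$\gamma=\lim_m m^{-1}\mathbb E\log|\Pi_m|=\inf_m m^{-1}\mathbb E\log|\Pi_m|\in[-\infty,\infty).$$

It is also the almost sure limit of $m^{-1}\log|\Pi_m|$ [Furstenberg and Kesten (1960)]. If $\theta\ne0$, let $q$ be the largest element, and $d$ the greatest common divisor, of $\{j\ge1:a_j>0\}$.

ASSUMPTION 1.

(i) The functions $a_j(\cdot)$ are nonnegative, and are Hölder continuous of order $\beta\in(0,1]$ near $u_0$. Moreover, $a_0(u_0)>0$.

(ii) $0<\mu_4:=\operatorname{var}(Z_t^2)<\infty$.

(iii) If $\gamma=-\infty$, then $\log|x_1|=O_p(n)$.

Nothing limits the size of the coefficients. Part (iii) is void if $\theta\neq0$ and $\mathbb E\log\xi_1>-\infty$, since $\gamma\ge(\log a_q+\mathbb E\log\xi_1)/q$. Remark 1 below shows how to dispense with it when $\theta=0$.

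With $\delta=b^\beta$, part (i) gives

$$|\alpha_k-a|\le K\delta,\qquad|\alpha_{k+1}-\alpha_k|\le K\delta n^{-\beta},\qquad |k|\le2n.\tag{2}$$

Time variation enters the proofs of Propositions 1–3 only through (2). The next assumption is needed only for efficiency when some coefficients vanish.

ASSUMPTION 2. We have $\sqrt n\,\delta=O(1)$, and one of the following holds:

(a) $\gamma<0$ and $\log|x_1|=O_p(\sqrt n)$;

(b) $\mathbb E(\log\xi_1)^2<\infty$, and either $\gamma\ge0$, or $\gamma>-\infty$ and $n^{-1}\log|x_1|\xrightarrow{\mathcal P}\infty$.

In the setting of FSS, $\gamma<0$ and $\mathbb E|x_1|$ is bounded, so (a) holds.

2.2. *A law of large numbers for the normalized regressors.* The vectors $U_k$ lie in the simplex of points $v=(v_0,v_*^T)^T\ge0$ with $|v|=1$. Let $\mathcal L$ be the class of functions on this simplex whose supremum norm and Lipschitz constant are at most one. We write $\nu(f)=\int f\,d\nu$.

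If $\gamma<0$, the ARCH equation with constant parameter $a$ has a strictly stationary solution [Bougerol and Picard (1992)]. We mark it with a tilde and let $\nu_{\rm st}$ be the law of $\tilde U_k$.

At very high levels of volatility the intercept has no effect, and a second law appears. It belongs to the chain of directions, which Cline and Pu (2004) used to study stability. For a nonzero $y\ge0$, put $[y]=(0,y^T)^T/|y|$.

LEMMA 1. *Suppose Assumption 1 holds. If $\gamma>-\infty$, there is a probability measure $\nu_\infty$ on $\{v_0=0\}$ such that*

$$\omega_m:=\sup\Big|\frac1d\sum_{i=1}^d\mathbb Ef([\Pi_{m+i}y])-\nu_\infty(f)\Big|\to0,$$

*where the supremum is over $f\in\mathcal L$ and all $y\ge0$ whose first $q$ coordinates are not all zero. If $\mathbb E|\log\xi_1|<\infty$, then $\omega_m=O(m^{-1/8})$. Whenever they are defined, $\nu_{\rm st}(vv^T)$ and $\nu_\infty(v_*v_*^T)$ are positive definite.*

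The fraction of the window spent at a high level is described by the $\mathcal F_0$-measurable variable

$$\tau_N=1\quad\text{if }\gamma\ge0,\qquad \tau_N=\min\Big\{1,\frac{\log|x_1|}{n|\gamma|}\Big\}\quad\text{if }\gamma<0,$$

with $\tau_N=0$ if $\gamma=-\infty$. Set $\nu_{k,N}=\nu_\infty$ for $k\le n\tau_N$, and $\nu_{k,N}=\nu_{\rm st}$ otherwise.

PROPOSITION 1. *Suppose Assumption 1 holds. Let $f\in\mathcal L$ and $g_1,\dots,g_n$ be nonrandom, possibly depending on $N$, with $|g_k|\le K$ and $\sum_k|g_{k+1}-g_k|\le Kn^{1-\beta}$. Then*

$$\frac1n\sum_{k=1}^ng_k\{f(U_k)-\nu_{k,N}(f)\}\xrightarrow{\mathcal P}0.\tag{3}$$

*If Assumption 2 also holds, the left-hand side is $O_p\{(\log n)^{-1/16}\}$.*

**3. The kernel-NLS estimator on the whole parameter space.**

3.1. *The estimator.* Let $W:[0,1]\to[0,\infty)$ have bounded variation and integral one. Put $w_k=W(k/n)$ and $\|W\|^2=\int W^2$. Sums over $k$ run from $1$ to $n$ unless stated otherwise. Given a possibly data-dependent $\hat c\in(0,\infty)^{p+1}$, let $\kappa_k=\hat c^Tx_k$, and minimize

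$$\sum_kw_k\frac{(Y_k-\vartheta^Tx_k)^2}{\kappa_k^2}+n^{1/4}\Big(\frac{\vartheta_0}{\hat c_0}-1\Big)^2$$

over $\vartheta\in\mathbb R^{p+1}$. The minimizer $\hat a=(\hat a_0,\hat\theta^T)^T$ is

$$\hat a=R^{-1}\Big(\sum_kw_k\frac{Y_kx_k}{\kappa_k^2}+\frac{n^{1/4}}{\hat c_0}e_0\Big),\qquad R=\sum_kw_k\frac{x_kx_k^T}{\kappa_k^2}+\frac{n^{1/4}}{\hat c_0^2}e_0e_0^T.\tag{4}$$

The proofs show that $R$ is invertible with probability tending to one. The penalty keeps $\hat a_0$ bounded when the data carry little information about the intercept. With residuals $\hat s_k=(Y_k-\hat a^Tx_k)/\kappa_k$, let $\hat V$ be the lower right $p\times p$ block of

$$nR^{-1}\Big(\sum_kw_k^2\hat s_k^2\frac{x_kx_k^T}{\kappa_k^2}\Big)R^{-1}.$$

3.2. *Asymptotic properties.* For $c\in(0,\infty)^{p+1}$ and $\nu\in\{\nu_{\rm st},\nu_\infty\}$, define

$$\Gamma_\nu=\nu\Big(\frac{vv^T}{(c^Tv)^2}\Big),\qquad\Omega_\nu=\nu\Big(\frac{(a^Tv)^2vv^T}{(c^Tv)^4}\Big).$$

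We abbreviate the subscripts to st and $\infty$. Let $L=(-h,I_p)$, where $h\in\mathbb R^p$ is determined by $L\Gamma_{\rm st}e_0=0$ if $\gamma<0$, and $h=0$ if $\gamma\ge0$. Put $\mathcal A_\nu=L\Gamma_\nu L^T$ and $\mathcal D_\nu=L\Omega_\nu L^T$. Since $v_0=0$ under $\nu_\infty$, both laws satisfy

$$L\Gamma_\nu=(0,\mathcal A_\nu).\tag{5}$$

Let $\bar{\mathcal A}=n^{-1}\sum_kw_k\mathcal A_{\nu_{k,N}}$, and define

$$B_N=\bar{\mathcal A}^{-1}\frac1n\sum_kw_k\mathcal A_{\nu_{k,N}}(\theta_k-\theta),\qquad V_N=\mu_4\bar{\mathcal A}^{-1}\Big(\frac1n\sum_kw_k^2\mathcal D_{\nu_{k,N}}\Big)\bar{\mathcal A}^{-1}.$$

For fixed $c$, Lemma 1 gives $|B_N|\le K\delta$ and $|V_N|\le K$. Finally, let $\bar a_N=\sum_kw_k\alpha_k/\sum_kw_k$, with lag part $\bar\theta_N$. If $\tau_N$ is $0$ or $1$, then $B_N=\bar\theta_N-\theta$.

PROPOSITION 2. *Suppose Assumption 1 holds and $\hat c\xrightarrow{\mathcal P}c\in(0,\infty)^{p+1}$.*

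(i) *We have*

$$\hat\theta-\theta=B_N+n^{-1/2}G_N+o_p(\delta+n^{-1/2}),$$

*where the Prokhorov distance between the conditional law of $G_N$ given $\mathcal F_0$ and $\mathcal N(0,V_N)$ tends to zero in probability.*

(ii) *We have $\hat V-V_N\xrightarrow{\mathcal P}0$. If $\sqrt n\,\delta\to0$, and either $d=1$ or $\tau_N\xrightarrow{\mathcal P}0$, then*

$$\sqrt n\,\hat V^{-1/2}(\hat\theta-\theta)\xrightarrow{\mathcal D}\mathcal N(0,I_p).$$

(iii) *If $\tau_N\xrightarrow{\mathcal P}0$ and $\sqrt n\,\delta=O(1)$, then*

$$\sqrt n(\hat a-\bar a_N)\xrightarrow{\mathcal D}\mathcal N\big(0,\|W\|^2\mu_4\Gamma_{\rm st}^{-1}\Omega_{\rm st}\Gamma_{\rm st}^{-1}\big).$$

Taking $b\asymp N^{-1/(2\beta+1)}$ gives the rate $N^{-\beta/(2\beta+1)}$ in every regime. The confidence regions in (ii) need no knowledge of $\gamma$ or $\tau_N$. If $d>1$ and $\tau_N=1$, then $V_N$ is singular: the coordinates $j$ not divisible by $d$ have asymptotic variance zero.

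The proof of (iii) does not use the penalty. It therefore covers the estimator of FSS, for which $\hat c=(\hat\mu,1,\dots,1)^T$ with $\hat\mu$ the local mean of the $Y_k$. Even in their setting, it lowers the moment condition to $\mathbb EZ_t^4<\infty$ and replaces their random bias term by the explicit $\bar a_N-a$.

REMARK 1 (Removing Assumption 1(iii)). Suppose $\mathbb E\log\xi_1>-\infty$, and set $\hat\theta=0$ on the observable event

$$E_N=\big\{\log|x_{1-n}|-\log|x_1|\ge n\sqrt{\log(1/b)}\big\}.$$

We show in the Appendix that $P(E_N)\to0$ if $\theta\ne0$. If $\theta=0$, the estimator is exact on $E_N$, and Proposition 2 applies on its complement. Thus $\hat\theta-\theta=O_p(\delta+n^{-1/2})$ for every curve satisfying Assumption 1(i) and every history.

3.3. *The two-stage estimator.* Let $\varepsilon_N=1/\log\log n$.

*The two-stage scheme:*

(i) Compute (4) with $\hat c=(1,\dots,1)^T$, and call the result $\hat a^{(1)}$.

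(ii) Compute (4) with $\hat c_j=\max(\hat a_j^{(1)},\varepsilon_N)$ for $0\le j\le p$, and call the result $\breve a=(\breve a_0,\breve\theta^T)^T$.

The QML information matrix is $\Sigma_\nu=\nu\{vv^T/(a^Tv)^2\}$. Here, in (6) and in Proposition 3, matrices belonging to $\nu_\infty$ are restricted to their lag block. If some $a_j$ vanish, $\Sigma_\nu$ may have infinite entries. Let $a^\varepsilon$ have coordinates $\max(a_j,\varepsilon)$. The matrix $\Gamma_\nu(a^\varepsilon)$, computed with $c=a^\varepsilon$, increases as $\varepsilon\downarrow0$. Hence

$$\Sigma_\nu^-=\lim_{\varepsilon\downarrow0}\Gamma_\nu(a^\varepsilon)^{-1}\tag{6}$$

always exists. It equals $\Sigma_\nu^{-1}$ when $\Sigma_\nu$ is finite.

PROPOSITION 3. *Suppose Assumption 1 holds.*

(i) *If all $a_j>0$, the conclusions of Proposition 2 hold for $\breve a$ with $c=a$, in which case $\Gamma_\nu=\Omega_\nu=\Sigma_\nu$.*

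(ii) *Let the lag coefficients be arbitrary. Under Assumption 2 with alternative* (a),

$$\sqrt n(\breve a-\bar a_N)\xrightarrow{\mathcal D}\mathcal N(0,\|W\|^2\mu_4\Sigma_{\rm st}^-).$$

*Under Assumption 2 with alternative* (b),

$$\sqrt n(\breve\theta-\bar\theta_N)\xrightarrow{\mathcal D}\mathcal N(0,\|W\|^2\mu_4\Sigma_\infty^-).$$

(iii) *For every $c\in(0,\infty)^{p+1}$, the matrix $\Gamma_\nu^{-1}\Omega_\nu\Gamma_\nu^{-1}-\Sigma_\nu^-$ is nonnegative definite.*

Efficiency here means attaining the QML variance, which by (iii) is the best possible over the weights $c$. We do not claim optimality among all estimators. When some coefficients vanish, the cases outside Assumption 2, such as a window in which the process returns to stationarity, are covered by Proposition 2 only.

**4. Limits to estimation.** The first part of the next result is a time-varying analogue of the observation of Francq and Zakoïan (2012) on the intercept. The second is a standard two-point bound.

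PROPOSITION 4. *Suppose Assumption 1 holds and the $Z_t$ are standard Gaussian.*

(i) *Let $\gamma>0$ and $a_0'>0$. The intercept curve can be changed, preserving Assumption 1, so that it equals $a_0'$ at $u_0$ and the total variation distance between the two laws of $(X_{t,N})_{t\le N}$ tends to zero.*

(ii) *Let $a_j>0$. There are perturbations of $a_j(\cdot)$, depending on $N$ and having bounded Hölder constants, such that no estimator of $a_j(u_0)$ has error $o_p(N^{-\beta/(2\beta+1)})$ under both the original and the perturbed curves.*

## APPENDIX: AUXILIARY LEMMAS AND PROOFS

Assumption 1 is in force, and $N$ is large. We write $\Pi^N_{i,k}$ for the product $\Pi_{i,k}$ with $\theta_l$ in place of $\theta$ in its factor $A_l$. By (2), $\alpha_k\ge\rho a$ coordinatewise, where $\rho=1-K\delta$. Hence $\Pi^N_{i,k}\ge\rho^{k-i}\Pi_{i,k}$.

**A.1. Products of companion matrices.** In this subsection $\gamma>-\infty$. Then $\theta\ne0$ and $\xi_k>0$ almost surely, since otherwise $\Pi_p=0$ with positive probability.

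A circle denotes the first $q$ coordinates of a vector, or the upper left $q\times q$ block of a matrix. We have $(\Pi_my)^\circ=\Pi_m^\circ y^\circ$ and, for $m\geq p$, $|\Pi_m^\circ|\le|\Pi_m|\le\sum_{i=0}^{p-1}|\Pi^\circ_{m-i}|$. So $\Pi_m^\circ$ also has exponent $\gamma$.

The recursion without intercept splits into $d$ independent, identically distributed recursions, one for each residue class of time modulo $d$. We call them *classes*. Let $P_m$ be the product of $m$ successive companion matrices of one class, which have order $q/d$. Up to permutations, $\Pi_m^\circ$ is a direct sum of $d$ such products, of length $\lfloor m/d\rfloor$ or $\lceil m/d\rceil$. Thus $P_m$ has exponent $d\gamma$.

The active lags of a class have greatest common divisor one, so $P_{m_0}$ has positive entries for some nonrandom $m_0$. For nonnegative matrices,

$$|PBP'|\ge|P|\,|P'|\min_{i,j}B_{ij}.\tag{7}$$

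Every column of $P_m$ therefore grows at the top rate, and

$$m^{-1}\log|\Pi_m^\circ e_j|\to\gamma\quad\text{almost surely},\qquad 1\le j\le q.\tag{8}$$

Put $\Lambda_{i,k}=K\exp\{K\sum_{i<l\le k}(1+|\log\xi_l|)\}$, where $K$ may increase from line to line. For $y\ge0$,

$$|\Pi_{i,k}|+|\Pi_{i,k}^N|\le\Lambda_{i,k},\qquad|\Pi^\circ_{i,k}y^\circ|\ge|y^\circ|/\Lambda_{i,k},\qquad|y_k|\le\Lambda_{k-p,k}|y_k^\circ|.\tag{9}$$

The second bound holds because the column sums of $A_l^\circ$ are at least $\min(1,a_q\xi_l)$. The third follows by iterating $Y_l\ge\rho a_q\xi_lY_{l-q}$.

Part (i) of the next lemma adapts the argument of Erdős (1945) for the Littlewood–Offord problem.

LEMMA A.1.

(i) *For all nonzero $y\ge0$, $x\in\mathbb R$ and $\ell\ge1$, we have $P(|\log|P_my|-x|\le\ell)\le K\ell/\sqrt m$.*

(ii) *If $\gamma=0$, then $\sup_m\mathbb E|\Pi_m|^{-1}=\infty$.*

(iii) *If $\gamma=0$ and $\mathbb E(\log\xi_1)^2<\infty$, then $\mathbb E\big|\log|\Pi_m^\circ e_j|\big|\le K\sqrt m$ for $j\le q$.*

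PROOF. Choose $0<z<z'$ with $P(\xi_1\le z)>0$ and $P(\xi_1\ge z')>0$. Divide the innovations in the product into blocks of length $p$. Call a block *low* if all its entries are at most $z$, and *high* if all are at least $z'$.

For a suitable $\pi>0$, the blocks can be generated independently as follows. With probability $\pi$, draw a low and a high block from their conditional laws, and choose between them by a fair sign. Otherwise, draw from the remaining part of the law. Condition on everything except the signs. Their number $S$ is binomial with parameters $\lfloor m/p\rfloor$ and $\pi$.

Each entry of the matrix product over a block is a polynomial in its innovations with nonnegative coefficients. It has no constant term, because the $p$th power of the shift matrix is zero. Changing one sign from low to high therefore increases $F=\log|P_my|$, or $F=\log|\Pi_m|$, by at least $\lambda=\log(z'/z)$.

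(i) The sign vectors for which $F\in[x,x+\lambda)$ form an antichain. By Sperner's theorem, their probability is at most $2^{-S}\binom S{\lfloor S/2\rfloor}\le K(S+1)^{-1/2}$. Cover the given interval by $K\ell$ such intervals and take expectations.

(ii) We have $(e^{-f}+e^{-f'})/2=e^{-(f+f')/2}\cosh\{(f-f')/2\}$. Averaging $F$ over one sign preserves the lower bound $\lambda$ for its increments in the other signs. By induction, the conditional mean of $e^{-F}$ is at least $\cosh(\lambda/2)^Se^{-\bar F}$, where $\bar F$ is the conditional mean of $F$. Jensen's inequality gives

$$\mathbb E|\Pi_m|^{-1}\ge\exp\{\pi\lfloor m/p\rfloor\log\cosh(\lambda/2)-\mathbb E\log|\Pi_m|\},$$

and $\mathbb E\log|\Pi_m|=o(m)$.

(iii) Let $l_m=\mathbb E\log|P_m|$. Subadditivity gives $l_m\ge0$, and (7) gives $l_{m+m_0+m'}\ge l_m+l_{m'}-K$. Iterating the latter and using $l_m/m\to0$, we obtain $l_m\le K$.

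The function $|P_m|$ is affine in each innovation, with nonnegative coefficients. So $\log|P_m|$ is 1-Lipschitz in each $\log\xi_l$, and the Efron–Stein inequality bounds its variance by $m\operatorname{var}(\log\xi_1)$. Hence $\mathbb E|\log|P_m||\le K\sqrt m$. By (7), the same bound holds for each column. □

PROOF OF LEMMA 1. Consider first a single class. A matrix with positive entries maps the nonnegative cone to a set of finite diameter $D$ in Hilbert's projective metric, and contracts that metric by the factor $\tanh(D/4)$ [Birkhoff (1957)]. Apply this to successive independent blocks of $m_0$ steps, each of which has $D\le K$ with probability at least $1/2$. Outside an event of probability $Ke^{-m/K}$, the image of the cone under $P_m$ has diameter at most $Ke^{-m/K}$.

For two positive solutions driven by the same innovations, each new ratio of corresponding terms is a convex combination of earlier ratios. The bound therefore carries over to the next $p$ terms. Consequently, the direction of the last $p$ terms of a class converges in law. The convergence is exponentially fast, uniformly over Lipschitz test functions of norm one and over nonzero initial vectors, and the limit does not depend on the initial vector.

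Let $\nu^{(r)}$ be the resulting limit law of $[y]$ when $y$ consists of one class only, occupying the coordinates $j\equiv r\pmod d$. Set $\nu_\infty=d^{-1}\sum_{r=1}^d\nu^{(r)}$.

Write $m=m_1+m_2$ with $p\le m_2\le m/2$. The contributions of the classes to $|\Pi^\circ_{m_1}y^\circ|$ are independent, and at least one is nonzero. By Lemma A.1(i), outside an event of probability $Km^{-1/4}$, the largest exceeds each of the others by the factor $\exp(m^{1/4})$. Suppose also that $\Lambda_{m_1,m+d}\le\exp(m^{1/4}/4)$. By (9), for $1\le i\le d$, the point $[\Pi_{m+i}y]$ is then within $K\exp(-m^{1/4}/2)$ of the direction of the largest class alone. This class is determined at time $m_1$, and it occupies each residue $r$ once as $i$ varies. Therefore

$$\omega_m\le Km^{-1/4}+Ke^{-m_2/K}+2P(\log\Lambda_{0,m_2+d}>m^{1/4}/4).$$

This tends to zero if $m_2\to\infty$ slowly enough. If $\mathbb E|\log\xi_1|<\infty$, take $m_2=\lfloor m^{1/8}\rfloor$ and use Markov's inequality.

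Finally, realize $\nu^{(r)}$ by starting a class from its limiting direction and running it for $m_0+p$ steps. Before normalization, each occupied coordinate is an innovation times a positive function of earlier variables. A nontrivial linear relation would make the latest innovation involved a function of earlier variables, contradicting $\mu_4>0$. So $\nu_\infty(v_*v_*^T)$ is block diagonal with positive definite blocks. The same argument applies to $\nu_{\rm st}(vv^T)$, also when $\gamma=-\infty$. □

**A.2. Proofs in Section 2.2.** The passage from a negative exponent to fractional moments in the next lemma is standard; see Berkes, Horváth and Kokoszka (2003).

LEMMA A.2. *Let $\gamma<\gamma'<0$. Drive the stationary solution by $\xi_1,\xi_2,\dots$, with an independent initial state. Then, for some $s\in(0,1]$ and all $0\le k\le n$,*

$$\mathbb E(|y_k-\tilde y_k|^s\mid\mathcal F_0)\le K(|x_1|^se^{s\gamma'k}+\delta^s).$$

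*Moreover, the autocovariances of $f(\tilde U_k)$ decay geometrically, uniformly in $f\in\mathcal L$.*

PROOF. Choose $m$ with $\mathbb E\log|\Pi_m|<m\gamma'$, and then $s$ with $\mathbb E|\Pi_m|^s<e^{sm\gamma'}$. By dominated convergence, this inequality persists when a small constant is added to every lag coefficient. The enlarged matrices dominate the factors of $\Pi^N$. Independence and submultiplicativity give $\mathbb E|\Pi^N_{i,k}|^s\le Ke^{s\gamma'(k-i)}$, and likewise for $\Pi_{i,k}$.

In particular, $\tilde y_k=a_0\sum_{i\le k}\xi_i\Pi_{i,k}e_1$ has a finite moment of order $s$. Truncating this series gives the covariance bound. The first assertion follows from

$$y_k-\tilde y_k=\Pi^N_{0,k}(y_0-\tilde y_0)+\sum_{i=1}^k\Pi^N_{i,k}e_1\,\xi_i\,(\alpha_i-a)^T\tilde x_i,$$

since $\Pi^N_{i,k}$, $\xi_i$ and $\tilde x_i$ are independent. □

LEMMA A.3. *Let $\gamma>-\infty$ and $J_N=n^{-1}\sum_{k\le n\tau_N}|x_k|^{-1}$. Then $J_N\xrightarrow{\mathcal P}0$. If $\gamma>0$, then $J_N=O_p(1/n)$. Under Assumption 2(b), $J_N=O_p(n^{-1/4})$.*

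PROOF. If $\gamma>0$, use (8) and the bound $|x_{k+1}|\ge\rho^ka_0\xi_1|\Pi^\circ_{1,k}e_1|$.

If $\gamma<0$, then (8) and (9) give, uniformly in $0\le k\le n$,

$$\log|x_{k+1}|\ge\log\big(\rho^k|y_0^\circ|\min_j|\Pi_k^\circ e_j|\big)\ge\log|y_0|+k\gamma-o_p(n).$$

For each $\eta>0$, the terms with $k\le n(\tau_N-\eta)$ are thus exponentially small, so $J_N\le\eta+o_p(1)$. Under Assumption 2(b), all the terms are exponentially small.

Now let $\gamma=0$. Let $Y_k'$ solve the ARCH($q$) equation with parameter $\rho a$, starting from zero at time $0$, and put $y_k'=(Y_k',\dots,Y'_{k-q+1})^T$. Then $Y_k\ge Y_k'$. With $\lambda=a_0/\max_{j\ge1}a_j$, we claim that for $k\ge1$, coordinatewise,

$$y'_{k+q}\ge\rho^q(1+\lambda/|y_k'|)\,\Pi^\circ_{k,k+q}y_k'.\tag{10}$$

Indeed, for $1\le l\le q$, the input at time $k+l$ from times up to $k$ is $\sum_{j\ge l}a_jY'_{k+l-j}\le a_0|y_k'|/\lambda$. Adding the intercept multiplies it by at least $1+\lambda/|y_k'|$. The vector $y'_{k+q}$ is a linear function of these $q$ inputs with nonnegative coefficients, which proves (10).

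Fix $1\le i\le q$, and iterate (10) from $i$ to the first $l>n$ with $l\equiv i\pmod q$. This gives

$$\sum_{k\le n,\ k\equiv i}\log\Big(1+\frac\lambda{|y_k'|}\Big)\le\log|y_l'|-\log\big(\rho a_0\xi_i|\Pi^\circ_{i,l}e_1|\big)+Kn\delta.\tag{11}$$

We have $|y_l'|\le a_0\sum_{k=1}^l\xi_k|\Pi^\circ_{k,l}|$. Cutting the products into blocks of length $m=\lfloor\sqrt n\rfloor$, counted backward from $l$, we obtain

$$\log^+|y_l'|=O_p\big(nm^{-1}\mathbb E\log^+|\Pi_m^\circ|+\sqrt n\log n\big).$$

Here $\mathbb E\log^+|\Pi^\circ_m|=o(m)$, because $m^{-1}\log^+|\Pi_m^\circ|$ tends to zero and is dominated by averages of i.i.d. integrable variables. Together with (8), this shows that the right-hand side of (11) is at most $o_p(n)$. Under Assumption 2(b), Lemma A.1(iii) improves this to $O_p(n^{3/4})$. Since $|x_{k+1}|^{-1}\le K\log(1+\lambda/|y_k'|)$, summing over $i$ completes the proof. □

PROOF OF PROPOSITION 1. We split the sum in (3) at $n\tau_N$.

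*The terms with $k>n\tau_N$.* These occur only if $\gamma<0$. By Lemma A.2, replacing $U_k$ by $\tilde U_k$ for all $k\ge(\log|x_1|+\sqrt n)/|\gamma'|$ changes the average by $O_p(\delta^s+e^{-s\sqrt n})$.

If $\gamma>-\infty$, the remaining indices form a fraction at most $|\gamma/\gamma'|-1+o(1)$ of the window. If $\gamma=-\infty$, the fraction is $O_p(1)/|\gamma'|$ by Assumption 1(iii). In both cases it becomes arbitrarily small as $\gamma'\downarrow\gamma$. Under Assumption 2(a), it is $O_p(n^{-1/2})$ for fixed $\gamma'$. Under Assumption 2(b), $P(\tau_N=1)\to1$.

The stationary sequence is independent of $\mathcal F_0$, so its centered weighted average is $O_p(n^{-1/2})$.

*The terms with $k\le n\tau_N$.* These occur only if $\gamma>-\infty$. Telescoping, as in Lemma A.2, gives $|y_{k+l}-\Pi_{k,k+l}y_k|\le\Lambda_{k,k+l}(1+\delta|y_k|)$. By (9), $|\Pi_{k,k+l}y_k|\ge|y_k|/\Lambda_{k-p,k+l}$. Therefore

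$$\big|U_{k+l+1}-[\Pi_{k,k+l}y_k]\big|\le\min\{2,\ \Lambda_{k-p,k+l}(\delta+|x_{k+1}|^{-1})\},\tag{12}$$

the bound being trivial when $|y_k|\le1$.

Let $f_k=d^{-1}\sum_{i=1}^df([\Pi_{k,k+m+i}y_k])$. Shifting the index of $U_k$ by at most $m+d+1$ changes the weighted average by $O(mn^{-\beta})$. After the shift, (12) allows us to replace $f(U_k)$ by $f_k$. Lemma 1 gives $|\mathbb E(f_k\mid\mathcal F_k)-\nu_\infty(f)|\le\omega_m$. The bounded variables $1\{k\le n\tau_N\}\{f_k-\mathbb E(f_k\mid\mathcal F_k)\}$ are uncorrelated at lags $m+d$ and beyond. So, for any $T\geq1$, this part of (3) is

$$O_p\big\{\omega_m+(m/n)^{1/2}+mn^{-\beta}+T(\delta+J_N+n^{-1})+P(\Lambda_{0,m+d+p}>T)\big\},$$

uniformly in $m$ and $T$. Using Lemma A.3, let $N\to\infty$, then $T\to\infty$, then $m\to\infty$. Under Assumption 2(b), take $m=\lfloor\sqrt{\log n}\rfloor$ and $T=n^{1/8}$. The last term is then at most $Km/\log n$, and the stated rate follows. □

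**A.3. Proofs in Section 3.** The main difficulty is the intercept. The information about it is measured by

$$Q=n^{1/4}+\sum_kw_k|x_k|^{-2},$$

which is random and may lie anywhere between $n^{1/4}$ and $Kn$. The next two lemmas control its effect without identifying its order.

LEMMA A.4. *Fix $m\ge1$. Let $D_k$ be $\mathcal F_{k+m-1}$-measurable elements of a separable Hilbert space, with $\mathbb E(D_k\mid\mathcal F_{k-1})=0$ and $\mathbb E(\|D_k\|^2\mid\mathcal F_{k-1})\le w_k|x_k|^{-2}$. Then, for $x>0$,*

$$P\Big(\Big\|\sum_kD_k\Big\|>xQ^{3/8}n^{1/8}\Big)\le Kmx^{-2}.$$

PROOF. The partial sums $Q_k=n^{1/4}+\sum_{i\le k}w_i|x_i|^{-2}$ are $\mathcal F_{k-1}$-measurable. By orthogonality at lags $m$ and beyond, $\mathbb E\|\sum_kD_k1\{Q_k\le T\}\|^2\le2mT$. The intersection of the event in question with $\{T/2<Q\le T\}$ thus has probability at most $Kmx^{-2}(T/n)^{1/4}$. Sum over dyadic $T\le Kn$. □

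LEMMA A.5. *We have $H:=\sum_kw_k|x_k|^{-1}=O_p(Q)$.*

PROOF. If $\gamma>0$, then $H=O_p(1)$ by Lemma A.3. Otherwise, choose $m$ with $\mathbb E|\Pi_m|^{-1}>2$. This is possible by Lemma A.1(ii) if $\gamma=0$, and by Jensen's inequality if $\gamma<0$.

Let $\Pi^\eta$ denote the products obtained by adding $\eta\in(0,1]$ to every lag coefficient. For large $N$,

$$|x_{k+m}|\le|\Pi^\eta_{k-1,k+m-1}|\,|x_k|+S_k,$$

where $S_k\ge1$ is a fixed polynomial in $\xi_k,\dots,\xi_{k+m-1}$ that does not depend on $\eta$. Put $\zeta_k=(|\Pi^\eta_{k-1,k+m-1}|+\eta S_k)^{-1}$. This variable is at most $1/\eta$ and is independent of $\mathcal F_{k-1}$. By monotone convergence, we can fix $\eta$ with $\mathbb E\zeta_k\ge2$.

With $f_k=|x_k|^{-1}1\{|x_k|\ge1/\eta\}$, we have $|x_{k+m}|^{-1}\ge\zeta_kf_k$. Since $W$ has bounded variation,

$$H+K\ge\sum_kw_k|x_{k+m}|^{-1}\ge2\sum_kw_kf_k+\sum_kw_kf_k(\zeta_k-\mathbb E\zeta_k).$$

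Now $\sum_kw_kf_k\ge H-Q/\eta$. The last sum is $O_p(Q^{3/8}n^{1/8})=O_p(Q^{7/8})$ by Lemma A.4. Hence $H+K\ge2H-O_p(Q)$. □

We treat two settings together. In the first, $\varepsilon\in(0,1/2]$ is fixed. In the second, $\varepsilon=\varepsilon_N$ and Assumption 2 holds. A quantity is *moderate*, written $O_*(1)$, if it is $O_p(\varepsilon^{-r})$ for some $r\geq0$. It is *negligible*, written $o_*(1)$, if it is $o_p(\varepsilon^r)$ for every $r\ge0$. In both settings, $\delta$, negative powers of $n$ and the error in (3) are negligible.

As in Kristensen and Lee (2019), we center the score at the time-varying parameter. Define

$$M(c)=n^{-1/2}\sum_kw_k(\xi_k-1)\frac{(\alpha_k^TU_k)U_k}{(c^TU_k)^2}.$$

LEMMA A.6. *Let $c=c_N$ be a nonrandom point of $\mathcal C=[\varepsilon,1/\varepsilon]^{p+1}$. Suppose $P(\hat c\in\mathcal C)\to1$ and*

$$\frac Qn|\hat c_0-c_0|+\sum_{j\ge1}|\hat c_j-c_j|=o_*(1).\tag{13}$$

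*Put $G_N=\bar{\mathcal A}^{-1}LM(c)$ and $\pi_N=n^{1/4}/(\hat c_0^2R_{00})\in(0,1]$. Then*

$$\hat\theta-\theta=B_N+n^{-1/2}G_N+o_*(\delta+n^{-1/2}),\tag{14}$$

$$\hat a_0-a_0=\pi_N(\hat c_0-a_0)+O_*(\delta+n^{-1/32}).\tag{15}$$

*If $\tau_N$ is negligible, then also*

$$\hat a-\bar a_N=n^{-1/2}\Gamma_{\rm st}^{-1}M(c)+o_*(\delta+n^{-1/2}).\tag{16}$$

PROOF. By Lemma 1, $|h|$ and $|\bar{\mathcal A}^{-1}|$ are at most $K\varepsilon^{-K}$, as is $|\Gamma_{\rm st}^{-1}|$ when $\gamma<0$. From (4), $R(\hat a-a)=\psi$, where

$$\psi=\sqrt n\,M(\hat c)+\sum_kw_k\frac{U_kU_k^T}{(\hat c^TU_k)^2}(\alpha_k-a)+\frac{n^{1/4}(\hat c_0-a_0)}{\hat c_0^2}e_0.$$

*Replacing $\hat c$ by $c$.* Regard $M(\cdot)$ as a martingale in the Sobolev space of functions on $\mathcal C$ with $p+2$ square-integrable derivatives. This space embeds in $C^1(\mathcal C)$ with a constant depending only on $p$, because the sides of $\mathcal C$ have length at least one. The increments have norm at most $K\varepsilon^{-K}n^{-1/2}w_k|\xi_k-1|$. For the coordinate $M_0$ and for $\partial M/\partial c_0$, there is a further factor $|x_k|^{-1}$. Orthogonality and Lemma A.4 give, respectively,

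$$\sup_{\mathcal C}(|M|+|\nabla M|)=O_*(1),\qquad\sup_{\mathcal C}\Big(|M_0|+\Big|\frac{\partial M}{\partial c_0}\Big|\Big)=O_*\{(Q/n)^{3/8}\}.\tag{17}$$

By (13), $(Q/n)^{3/8}|\hat c_0-c_0|$ is negligible. Hence $M(\hat c)-M(c)=o_*(1)$.

On $\mathcal C$, the derivatives of $n^{-1}\sum_kw_kU_kU_k^T/(c^TU_k)^2$ are moderate. The derivative in $c_0$ is $O_*(H/n)=O_*(Q/n)$, by Lemma A.5. The same holds with the extra weights $(\alpha_k-a)/\delta$, which are admissible in Proposition 1 by (2). So (13) and Proposition 1 yield

$$\begin{aligned}R/n&=\frac1n\sum_kw_k\Gamma_{\nu_{k,N}}+o_*(1),\\ \psi/n&=n^{-1/2}M(c)+\frac1n\sum_kw_k\Gamma_{\nu_{k,N}}(\alpha_k-a)+o_*(\delta+n^{-1/2}).\end{aligned}\tag{18}$$

This proves (16), with or without the penalty.

*Eliminating the intercept.* Let $g=LRe_0$, $\phi=g/R_{00}$ and $T=LRL^T-\phi g^T$. Then $T$ is the Schur complement of $R_{00}$ in $R$, and the last $p$ rows of $R^{-1}$ are $T^{-1}(L-\phi e_0^T)$. Thus

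$$\hat\theta-\theta=T^{-1}(L\psi-\phi\psi_0).\tag{19}$$

We have $\varepsilon^2Q\le R_{00}\le\varepsilon^{-2}Q$, and $|Re_0|\le\varepsilon^{-2}(H+n^{1/4})=O_*(Q)$ by Lemma A.5. On the other hand, $g/n=o_*(1)$ by (5) and (18). Consequently,

$$\phi=O_*(1),\qquad|\phi|Q/n=o_*(1),\qquad|\phi|(Q/n)^{3/8}=o_*(1),\tag{20}$$

where the third bound follows from the first two. It follows that $T/n=\bar{\mathcal A}+o_*(1)$. In particular, $T$ and $R$ are invertible with probability tending to one.

By (17) and Lemma A.5,

$$\psi_0=\pi_NR_{00}(\hat c_0-a_0)+O_*(Q^{3/8}n^{1/8}+\delta Q),\tag{21}$$

where the first term is $O_*(n^{1/4})$. So (20) gives $\phi\psi_0/n=o_*(\delta+n^{-1/2})$. Substituting (18) into (19) and using (5), we obtain (14).

Finally, $R_{00}(\hat a_0-a_0)=\psi_0-\sum_{j\ge1}R_{0j}(\hat a_j-a_j)$. Since $Q^{-5/8}n^{1/8}\le n^{-1/32}$, (15) follows from (14) and (21). □

PROOF OF PROPOSITION 2. We use only the hypotheses of Lemma A.6, with $\varepsilon$ and $c$ fixed.

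(i) Write $G_N=\sum_kr_k(\xi_k-1)$, where $r_k$ is $\mathcal F_{k-1}$-measurable. The definition of $M$ and Proposition 1 give

$$\max_k|r_k|\le K\varepsilon^{-K}n^{-1/2}\to0,\qquad\mu_4\sum_kr_kr_k^T=V_N+o_p(1).\tag{22}$$

Since $V_N$ is bounded, $\sum_k|r_k|^2=O_p(1)$. The conditional Lindeberg condition then follows from $\mu_4<\infty$.

The convergence in (22) also holds conditionally on $\mathcal F_0$, uniformly over the histories in a set whose probability tends to one. Along any sequence of such histories, $V_N$ is nonrandom and bounded. The martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1] applies on every subsequence along which $V_N$ converges. Together with (14), this proves (i). The same argument applied to (16) proves (iii).

(ii) Put $z_k=Lx_k/\kappa_k$ and $s_k=(\xi_k-1)\alpha_k^Tx_k/\kappa_k$. The formula for the last $p$ rows of $R^{-1}$ gives

$$\hat V=(T/n)^{-1}\Big\{\frac1n\sum_kw_k^2\hat s_k^2(z_k-\phi/\kappa_k)(z_k-\phi/\kappa_k)^T\Big\}(T/n)^{-1}.$$

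Consider the three arrays $\hat s_k-s_k=(\alpha_k-\hat a)^Tx_k/\kappa_k$, $\phi/\kappa_k$ and $(\hat c-c)^TU_k$. Each is $O_p(1)$ uniformly in $k$, and each has $w_k$-weighted mean square $o_p(1)$. For the first, this follows from (14), (15) and $\pi_NQ/n\le Kn^{-3/4}$. For the other two, use (20) and (13).

The variables $(\xi_k-1)^2$ are i.i.d. and integrable. By truncating them, we may replace $\hat s_k$, $\phi$, $\hat c$ and $\alpha_k$ in the braces by $s_k$, $0$, $c$ and $a$, with error $o_p(1)$. The weak law for uniformly integrable martingale differences then replaces $(\xi_k-1)^2$ by $\mu_4$. Proposition 1 now gives $\hat V-V_N\xrightarrow{\mathcal P}0$.

The matrix $\mathcal D_{\rm st}$ is positive definite. So is $\mathcal D_\infty$ when $d=1$, because $a^Tv>0$ almost surely in that case. Under the stated conditions, therefore, $V_N^{-1}=O_p(1)$, and the last assertion follows from (i). □

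PROOF OF PROPOSITION 3. For the first stage, $R_{00}=Q$, and Lemma A.6 gives

$$\hat\theta^{(1)}-\theta=O_p(\delta+n^{-1/2}),\qquad\hat a_0^{(1)}-a_0=\frac{n^{1/4}}Q(1-a_0)+O_p(\delta+n^{-1/32}).$$

So $\hat a_0^{(1)}$ is within $o_p(1)$ of the interval with endpoints $1$ and $a_0$. Also, $(Q/n)|\hat a_0^{(1)}-a_0|=O_p(\delta+n^{-1/32})$.

(i) The second-stage weights satisfy the hypotheses of Lemma A.6 with $c=a$ and a small fixed $\varepsilon$. The preceding proof applies.

(iii) Let $J(v)=\Gamma_\nu(c)^{-1}v/(c^Tv)^2$, with $v_*$ in place of $v$ under $\nu_\infty$. Then $\nu(Jv^T)=I$. The matrix Cauchy–Schwarz inequality gives

$$\nu\{(v^Ta^\varepsilon)^2JJ^T\}\ge\Gamma_\nu(a^\varepsilon)^{-1}.$$

Let $\varepsilon\downarrow0$ with $c$ fixed, and use bounded convergence.

(ii) The hypotheses of Lemma A.6 hold with $\varepsilon=\varepsilon_N$ and $c=a^{\varepsilon_N}$. For this $c$ we have $a^Tv\le c^Tv$, so $\Omega_\nu\le\Gamma_\nu$. By (iii) and (6),

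$$\Sigma_\nu^-\le\Gamma_\nu^{-1}\Omega_\nu\Gamma_\nu^{-1}\le\Gamma_\nu^{-1}\to\Sigma_\nu^-.$$

Under (b), $P(\tau_N=1)\to1$, so $V_N\xrightarrow{\mathcal P}\|W\|^2\mu_4\Sigma_\infty^-$. The relations (22) remain valid, because the error in Proposition 1 is negligible. The martingale central limit theorem and (14) give the result. Under (a), $\tau_N=O_p(n^{-1/2})$, and the same argument applies to (16). □

PROOF OF REMARK 1. If $\theta\ne0$, then (9) gives $|y_0|\ge\rho^n|y_{-n}|/\Lambda_{-n-p,0}$. Since $\log\Lambda_{-n-p,0}=O_p(n)$, we have $P(E_N)\to0$.

If $\theta=0$, every term in an entry of a product of $p$ successive matrices contains a lag coefficient. Hence $\mathbb E|\Pi^N_{i,k}|\le K(K\delta)^{\lfloor(k-i)/p\rfloor}$, and

$$|x_1|\le O_p\{(K\delta)^{\lfloor n/p\rfloor}\}\,|x_{1-n}|+O_p(1).$$

Outside $E_N$, the first term is $o_p(1)|x_1|$, so $|x_1|=O_p(1)$ there. As $E_N\in\mathcal F_0$, the preceding proofs apply on its complement. □

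**A.4. Proofs in Section 4.**

PROOF OF PROPOSITION 4. (i) Choose $\eta>0$ and $\rho_0<1$ such that $\gamma+\log\rho_0>0$ and the parameter curve is at least $\rho_0a$ on $|u-u_0|\le2\eta$. Change the intercept only on $|u-u_0|<\eta$, keeping it positive and Hölder continuous.

By (7) and $\mathbb E|\log\xi_1|<\infty$, we have $m^{-1}\log(e_1^TP_me_1)\to d\gamma$ almost surely. In each class, keep only the contribution of the intercept at the first time after $(u_0-2\eta)N$. This shows that, with probability tending to one, $X_{t,N}^2\ge e^{N/K}$ whenever $|t/N-u_0|\le3\eta/2$. On this event, $\sigma_{t,N}^2\ge\rho_0a_qe^{N/K}$ at every time at which the intercept was changed.

The absolute log-likelihood ratio is then at most $Ke^{-N/K}\sum_{t\le N}(1+Z_t^2)=o_p(1)$. Scheffé's lemma completes the proof.

(ii) Take $b=N^{-1/(2\beta+1)}$, and add $b^\beta(1-|u-u_0|/b)_+$ to $a_j(u)$. This increases the Hölder constant by at most one. As a function of the past, the conditional variance changes at no more than $2bN+1$ times, each time by a factor between $1$ and $1+Kb^\beta$. The Kullback–Leibler divergence is thus at most $KNb^{2\beta+1}=K$. The two models cannot be distinguished with error probabilities tending to zero, although their values of $a_j(u_0)$ differ by $N^{-\beta/(2\beta+1)}$. □

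## REFERENCES

AKNOUCHE, A. (2012). Multistage weighted least squares estimation of ARCH processes in the stable and unstable cases. *Stat. Inference Stoch. Process.* **15** 241–256.

BARDET, J.-M., DOUKHAN, P. and WINTENBERGER, O. (2022). Contrast estimation of time-varying infinite memory processes. *Stochastic Process. Appl.* **152** 32–85.

BERKES, I., HORVÁTH, L. and KOKOSZKA, P. (2003). GARCH processes: Structure and estimation. *Bernoulli* **9** 201–227.

BIRKHOFF, G. (1957). Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* **85** 219–227.

BOSE, A. and MUKHERJEE, K. (2003). Estimating the ARCH parameters by solving linear equations. *J. Time Ser. Anal.* **24** 127–136.

BOSE, A. and MUKHERJEE, K. (2009). Bootstrapping a weighted linear estimator of the ARCH parameters. *J. Time Ser. Anal.* **30** 315–331.

BOUGEROL, P. and PICARD, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. *J. Econometrics* **52** 115–127.

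CHAN, N. H. and NG, C. T. (2009). Statistical inference for non-stationary GARCH($p,q$) models. *Electron. J. Statist.* **3** 956–992.

CLINE, D. B. H. and PU, H. H. (2004). Stability and the Lyapounov exponent of threshold AR-ARCH models. *Ann. Appl. Probab.* **14** 1920–1949.

DAHLHAUS, R., RICHTER, S. and WU, W. B. (2019). Towards a general theory for nonlinear locally stationary processes. *Bernoulli* **25** 1013–1044.

DAHLHAUS, R. and SUBBA RAO, S. (2006). Statistical inference for time-varying ARCH processes. *Ann. Statist.* **34** 1075–1114.

ERDŐS, P. (1945). On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.* **51** 898–902.

FRANCQ, C. and ZAKOÏAN, J.-M. (2007). Quasi-maximum likelihood estimation in GARCH processes when some coefficients are equal to zero. *Stochastic Process. Appl.* **117** 1265–1284.

FRANCQ, C. and ZAKOÏAN, J.-M. (2012). Strict stationarity testing and estimation of explosive and stationary generalized autoregressive conditional heteroscedasticity models. *Econometrica* **80** 821–861.

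FRANCQ, C. and ZAKOÏAN, J.-M. (2013). Inference in nonstationary asymmetric GARCH models. *Ann. Statist.* **41** 1970–1998.

FRYZLEWICZ, P., SAPATINAS, T. and SUBBA RAO, S. (2008). Normalized least-squares estimation in time-varying ARCH models. *Ann. Statist.* **36** 742–786.

FURSTENBERG, H. and KESTEN, H. (1960). Products of random matrices. *Ann. Math. Statist.* **31** 457–469.

HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

HORVÁTH, L. and LIESE, F. (2004). $L_p$-estimators in ARCH models. *J. Statist. Plann. Inference* **119** 277–309.

JENSEN, S. T. and RAHBEK, A. (2004). Asymptotic normality of the QMLE estimator of ARCH in the nonstationary case. *Econometrica* **72** 641–646.

KARMAKAR, S., RICHTER, S. and WU, W. B. (2022). Simultaneous inference for time-varying models. *J. Econometrics* **227** 408–428.

KRISTENSEN, D. and LEE, Y. J. (2019). Local polynomial estimation of time-varying parameters in nonlinear models. Preprint, arXiv:1904.05209.

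TRUQUET, L. (2017). Parameter stability and semiparametric inference in time varying auto-regressive conditional heteroscedasticity models. *J. Roy. Statist. Soc. Ser. B* **79** 1391–1414.
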